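\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\biboptions{square,compress}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\begin{frontmatter}

\title{Optimal bounds on steady-state distributions of probability fluxes on complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The average probability flux through a single driven gate of an otherwise reversible Markov network
depends on the force through two parameters, the limiting fluxes $J_+$ and $J_-$. It has been proposed
that they also fix the width of the flux distribution, but the proposed width is now known to be only
a lower bound, the thermodynamic uncertainty relation. We determine what the two parameters do imply.
Our central result is an explicit parametric formula for the infimum of the scaled cumulant generating
function over all networks with given $J_+$ and $J_-$. It strictly improves the parabolic bound at
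every force but one. The attainable Fano factors fill a half-line whose end point we calculate. We also
find the optimal bound for networks of $N$ nodes, which sharpens the known affinity-dependent bound on
the Fano factor. As a consequence, neither a stronger force nor a larger network can reduce the Fano
factor below a floor that decays only as $2/\ln(J_+/J_-)$. All results are derived analytically, and
the bounds hold at finite times up to corrections that do not depend on the network.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec1}

An enzyme that catalyzes a single reaction can be pictured as a network of conformational substates
in detailed balance, two of which, the gate, are additionally joined by the reaction. If the
dimensionless force $a$ is varied through the backward rate of the gate, the average stationary flux
on any such network is~\cite{KC2003,CK2017}
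\begin{equation}
\label{eq_flux}
J=\frac{1-\e^{-a}}{J_+^{-1}+J_-^{-1}\e^{-a}},
\end{equation}
where the positive constants $J_\pm$ are the magnitudes of the flux for $a\to\pm\infty$. The observed
flux $j=n_t/t$, with $n_t$ the net number of passages through the gate in time $t$, fluctuates around
$J$. Che{\l}miniak and Kurzy\'nski~\cite{CK2017} combined the Gaussian limit of its distribution with
the stationary fluctuation theorem~\cite{AG2007} and obtained the standard deviation
\begin{equation}
\label{eq_source}
\Delta=\sqrt{\frac{2J}{at}} .
\end{equation}
They concluded that $J_+$ and $J_-$ characterize the distribution at any distance from equilibrium.

The fluctuation theorem, however, involves a tail of the distribution in which the Gaussian
approximation fails, and Eq.~\ref{eq_source} is now understood to be a lower bound. Let
\begin{equation}
\label{eq_def}
F=\lim_{t\to\infty}\frac{t\Delta^2}{J},\qquad
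\lambda(z)=\lim_{t\to\infty}\frac1t\ln\langle \e^{zn_t}\rangle
\end{equation}
be the Fano factor, considered for $a>0$, and the scaled cumulant generating function. The
thermodynamic uncertainty relation and the parabolic bound~\cite{BS2015a,PBS2016a,Gingrich2016,HG2017}
state that
\begin{equation}
\label{eq_tur}
F\ge\frac2a,\qquad \lambda(z)\ge Jz\Bigl(1+\frac za\Bigr).
\end{equation}
If no cycle through the gate has more than $N$ nodes, the parabola can be replaced by a hyperbolic
cosine, which gives~\cite{BS2015b,PBS2016b}
\begin{equation}
\label{eq_coth}
F\ge\frac1N\coth\frac{a}{2N}.
\end{equation}
Later refinements use the traffic and currents on individual links~\cite{Shiraishi2021,Utsumi2026,
Meer2026}, correlations with state observables~\cite{DS2021}, or responses to perturbations of the
rates, weighed against traffic or dissipation~\cite{DS2020,PAE2024,APE2025,Kwon2025}. To our
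knowledge, none of them decides which fluctuations are compatible with a given curve $J(a)$.

The central result of this paper is the exact infimum of $\lambda(z)$ over all networks with given
$J_+$ and $J_-$, for all real $a$ and $z$ (Eq.~\ref{eq_main}). It reduces to Eq.~\ref{eq_tur} at one
force $a_*$, fixed by the ratio $J_+/J_-$, and is stronger at every other force. No lower bound based
on the curve $J(a)$ alone can improve it. We further replace Eq.~\ref{eq_source} by the exact set of
attainable widths (Eq.~\ref{eq_Fstar}), and Eq.~\ref{eq_coth} by the optimal bound for $N$ nodes and
given $J_\pm$ (Eq.~\ref{eq_FN}). Far from equilibrium the change is qualitative. Eq.~\ref{eq_tur}
allows $F$ to vanish as the force grows, whereas we show that it stays above a positive floor
(Eq.~\ref{eq_floor}). The limitations of these results are listed in the last section.

\section{Stochastic dynamics on gated networks. The harmonic coordinate}
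\label{sec2}

We use the continuous-time model of Ref.~\cite{CK2017}. A finite connected network has internal rates
$v_{l'l}$ from the node $l$ to $l'$, in detailed balance with the equilibrium probabilities $\pi_l>0$.
The conductances $c_{ll'}=v_{l'l}\pi_l$ are thus symmetric. Two different nodes form the gate, with the
additional rates
\begin{equation}
\label{eq_gate}
v_+=\frac{1}{\tau\pi_{0'}},\qquad v_-=\frac{q}{\tau\pi_{0''}},\qquad q\equiv\e^{-a},
\end{equation}
from $0'$ to $0''$ and back. The topology, the internal rates and the time $\tau>0$ are arbitrary,
and averages refer to the stationary state. The passages are counted by the tilted generator
\begin{multline}
\label{eq_tilt}
(\mathcal L_zf)_l=\sum_{l'}v_{l'l}(f_{l'}-f_l)+\delta_{l0'}v_+(\e^zf_{0''}-f_{0'})\\
+\delta_{l0''}v_-(\e^{-z}f_{0'}-f_{0''}).
\end{multline}
The component $(\e^{t\mathcal L_z}1)_l$ is the average of $\e^{zn_t}$ for a walker starting at $l$,
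and $\lambda(z)$ is the Perron eigenvalue of $\mathcal L_z$, whose left and right eigenvectors are
positive~\cite{LS1999,Touchette2009}.

As in first-passage calculations of the fluxes~\cite{Torchala2013}, we redirect the gate to an extra
node $\bar0$. This copy of $0''$ carries no probability and is linked only to $0'$, with the
conductance $1/\tau$. Sums over $l$ run over the original nodes, and sums over links $b$ include the
new link. We write $\nabla_bf$ for the increment of $f$ along $b$. Collecting the terms of
Eq.~\ref{eq_tilt} link by link gives
\begin{equation}
\label{eq_form}
\sum_l\pi_lg_l(\mathcal L_zf)_l=-\sum_bc_b\,\nabla_bf\,\nabla_bg
\end{equation}
for any vectors $f$ and $g$, extended by $f_{\bar0}=\e^zf_{0''}$ and $g_{\bar0}=q\e^{-z}g_{0''}$.

Let us regard the opened network as an electric circuit~\cite{DoyleSnell} with the resistance $R$
between $0''$ and $\bar0$. Let $u_l$ be the potential that equals $0$ at $0''$ and $1$ at $\bar0$, and
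is harmonic elsewhere. By the maximum principle $0\le u_l<1$ on the original nodes, and $u_{0'}>0$.
We orient the links so that $\nabla_bu\ge0$. Summation by parts gives, for any function $h$ of the
nodes,
\begin{equation}
\label{eq_parts}
R\sum_bc_b\,\nabla_bu\,\nabla_bh=h_{\bar0}-h_{0''}.
\end{equation}
The equilibrium distribution of the coordinate $u$ and its mean are denoted by
\begin{equation}
\label{eq_mu}
\mu=\sum_l\pi_l\,\delta_{u_l},\qquad m=\int u\,\dd\mu\in(0,1).
\end{equation}

Put $w(u)=1-(1-q)u$. For $z=0$ and $g_l=w(u_l)$, the right side of Eq.~\ref{eq_form} vanishes for
every $f$ by Eq.~\ref{eq_parts}. The stationary probabilities and the flux
$J=v_+p_{0'}-v_-p_{0''}$ are therefore
\begin{equation}
\label{eq_stat}
p_l=\frac{\pi_lw(u_l)}{w(m)},\qquad J=\frac{1-q}{R\,w(m)},
\end{equation}
where we used $(1-u_{0'})/\tau=1/R$. This is Eq.~\ref{eq_flux} with
\begin{equation}
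\label{eq_Rm}
R=J_+^{-1}+J_-^{-1},\qquad m=\frac{J_+}{J_++J_-}.
\end{equation}
To prescribe $J_+$ and $J_-$ thus means to prescribe one resistance and the mean of $\mu$.

The harmonic coordinate is known as the committor in rate theory, where the projection on it
preserves the reactive flux~\cite{BerSzabo2013}. Harmonic functions and effective conductances also
reduce the current statistics of boundary-driven lattice gases to one dimension~\cite{Akkermans2013,
GH2024}. Here the reduction will take the form of an inequality.

\section{Rings with a prescribed flux-force relation}
\label{sec3}

Any probability measure with $N\ge2$ atoms $\pi_i$ at $0=u_0<\dots<u_{N-1}<1$ is realized by a ring
of any given resistance $R$. It suffices to put $u_N=1$ and to join consecutive points by the
conductances $1/[R(u_{i+1}-u_i)]$, the last link being the gate. Moreover, every probability measure
on $[0,1]$ with the mean $m$ is a weak limit of such ring measures with the same mean. To see this,
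move the mass down to the grid $0,1/N,\dots,1-1/N$, and restore the mean by mixing in vanishing
positive weights at the two ends of the grid. In this sense all these measures are compatible with
the prescribed $J_\pm$.

One family of them will turn out to be extremal. Diffusion down a uniform free-energy slope of
height $\theta$ has the distribution function $u/[u+\e^\theta(1-u)]$ in the harmonic coordinate. Since
this function decreases with $\theta$, the mean
\begin{equation}
\label{eq_M}
M(\theta)=\frac{\e^\theta-1-\theta}{2\cosh\theta-2}=1-M(-\theta)
\end{equation}
increases strictly from $0$ to $1$ on the real line. Here and below, removable singularities are
filled in by continuity. The equation $M(a_*)=m$, that is
\begin{equation}
\label{eq_astar}
\frac{\e^{a_*}-1-a_*}{\e^{-a_*}-1+a_*}=\frac{J_+}{J_-},
\end{equation}
defines a unique force $a_*$. For $\theta\ge a_*$ we put
\begin{equation}
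\label{eq_r}
r=\sqrt{\frac{m}{M(\theta)}},\qquad L(u)=\e^\theta-(\e^\theta-1)\frac ur,
\end{equation}
and compress the slope into the interval $[0,r]$:
\begin{equation}
\label{eq_mutheta}
\mu_\theta=(1-r)\,\delta_0+\frac{\e^\theta}{L(u)^2}\,\mathbf 1_{[0,r]}(u)\,\dd u .
\end{equation}
The continuous part has the mass $r$ and the first moment $r^2M(\theta)$. Hence $\mu_\theta$ is a
probability measure with the mean $m$. It describes a resting state of weight $1-r$ at the exit of the
gate, a uniform slope, and a gate that takes the same fraction $1-r$ of the total resistance.

\section{Methodology of trial densities adapted to flux fluctuations}
\label{sec4}

Our lower bounds rest on the variational idea of Donsker and Varadhan~\cite{DV1975}, applied to
currents e.g.\ in Ref.~\cite{NS2011}. The proofs of Eqs.~\ref{eq_tur} and~\ref{eq_coth} in
Refs.~\cite{Gingrich2016,PBS2016b} keep the trial density equal to the stationary one. We let it vary
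as a function of $u$.

Let $k$ be a real number and $\varrho$ a positive Lipschitz function on $[0,1]$ with
$\varrho(1)=q\varrho(0)$. We claim that on every network and for every positive vector $f$
\begin{equation}
\label{eq_key}
R\sum_l\pi_l\varrho(u_l)\frac{(\mathcal L_zf)_l}{f_l}\ \ge\
A\equiv kz-\int_0^1\frac{(k+\varrho')^2}{4\varrho}\,\dd u .
\end{equation}
Note that $A$ contains no information about the network.

To prove this, we apply Eq.~\ref{eq_form} to $g=\varrho(u)/f$, which has the required value at
$\bar0$. On a link with $\nabla_bu>0$ we interpolate $f$ linearly in $u$. This treats the jump as
diffusion along a wire that holds no probability, a device familiar from gradient
systems~\cite{PS2023}. With $y=f'/f$, and integrals taken over the range of $u$ on the link,
\begin{align}
-\nabla_bf\,\nabla_bg&=-\nabla_bu\int_bf'\Bigl(\frac\varrho f\Bigr)'\dd u
=\nabla_bu\int_b(\varrho y^2-\varrho'y)\,\dd u\nonumber\\
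&\ge\nabla_bu\Bigl[k\,\nabla_b\ln f-\int_b\frac{(k+\varrho')^2}{4\varrho}\,\dd u\Bigr],
\label{eq_link}
\end{align}
where the last step completes the square in $y$. On a link with $\nabla_bu=0$ the final inequality
still holds, because $f$ and $g$ then change in opposite directions. The square bracket is the
increment of a function of the nodes that grows by $A$ between $0''$ and $\bar0$. Multiplying by
$Rc_b$, summing and using Eq.~\ref{eq_parts}, we obtain Eq.~\ref{eq_key}.

Now take $f(t)=\e^{t\mathcal L_z}1$ and the probabilities
$\hat p_l=\pi_l\varrho(u_l)/\int\varrho\,\dd\mu$. Eq.~\ref{eq_key} bounds from below the time
derivative of $\sum_l\hat p_l\ln f_l(t)$, and this sum vanishes at $t=0$. Jensen's inequality
$\ln\sum_lp_lf_l\ge\sum_l\hat p_l\ln(p_lf_l/\hat p_l)$ then gives, for all $t\ge0$,
\begin{equation}
\label{eq_master}
\ln\langle\e^{zn_t}\rangle\ge\frac{tA}{R\int\varrho\,\dd\mu}-\sum_l\hat p_l\ln\frac{\hat p_l}{p_l}.
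\end{equation}
By Eq.~\ref{eq_stat}, the last sum does not exceed $\Omega=\ln[\max(\varrho/w)/\min(\varrho/w)]$.

\section{Optimal bound on the distribution of fluxes}
\label{sec5}

We first define a function $\Lambda(z;a,m)$. For $a>a_*$ it is given parametrically by
\begin{align}
\Lambda&=\frac{1}{(1-r)^2}\Bigl[1-\e^{-a}-\frac{1-\e^{-\theta}}{r}\Bigr],\label{eq_Lam}\\
z&=-\frac a2+\eta+\frac{r}{1-r}\,\frac{\theta}{\e^\theta-1}\,\e^{(\theta-a)/2}\sinh\eta,\label{eq_z}\\
\cosh\eta&=\e^{(a-\theta)/2}\Bigl[1-\frac{(1-r)(\e^\theta-1)}{2r}\Bigr],\label{eq_eta}
\end{align}
with $r$ from Eq.~\ref{eq_r}. The right side of Eq.~\ref{eq_eta} exceeds $1$ at $\theta=a_*$, where
$r=1$, and is negative for large $\theta$. Let $\theta_1$ be the first point above $a_*$ at which it
equals $1$. The parameter runs over $a_*<\theta\le\theta_1$, and both signs of $\eta$ are taken. Since
$z=-a/2$ at $\theta_1$ and $z\to\pm\infty$ as $\theta\to a_*$, every real $z$ is reached. At the
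remaining forces we put
\begin{align}
\Lambda(z;a,m)&=\Bigl[\frac{\sinh(a/2)}{a/2}\Bigr]^2z(z+a)&&\text{for }a=a_*,\label{eq_crit}\\
\Lambda(z;a,m)&=\Lambda(-z;-a,1-m)&&\text{for }a<a_*.\label{eq_mirror}
\end{align}
The last line refers back to the first case, because $m\to1-m$ reverses the sign of $a_*$.

The central result reads as follows. \emph{For all $J_\pm>0$ and all real $a$ and $z$, the infimum of
$\lambda(z)$ over all gated networks with the limiting fluxes $J_\pm$ is}
\begin{equation}
\label{eq_main}
\lambda_*(z)=\frac{J_+J_-}{J_++J_-}\;\Lambda\Bigl(z;a,\frac{J_+}{J_++J_-}\Bigr).
\end{equation}
\emph{At finite times $\ln\langle\e^{zn_t}\rangle\ge t\lambda_*(z)-\Omega$, where $\Omega$ depends only
on $z$, $a$ and $J_+/J_-$. Moreover, $\lambda_*(z)>Jz(1+z/a)$ whenever $a\ne a_*$ and $z\ne0,-a$.}

The proof applies to any pair $(\theta,\eta)$ that yields the given $z$, so it also shows that
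$\Lambda$ is single-valued. We shall construct a trial pair $(\varrho,k)$ and a probability measure
$\mu_*$ with the mean $m$ such that $\psi=(k+\varrho')/(2\varrho)$ has three properties:
\begin{align}
&\int_0^1\psi\,\dd u=z,\label{eq_P1}\\
&\int_0^1(h\psi^2-h'\psi)\,\dd u=\Lambda\int h\,\dd\mu_*,\label{eq_P2}\\
&\Lambda\int\varrho\,\dd\mu\le\Lambda\int\varrho\,\dd\mu_* .\label{eq_P3}
\end{align}
Here $h$ is any Lipschitz function with $h(1)=qh(0)$, and $\mu$ is any probability measure on $[0,1]$
with the mean $m$. For a continuous, piecewise smooth $\psi$, the left side of Eq.~\ref{eq_P2} equals
\begin{equation}
\label{eq_ibp}
\int_0^1h(\psi'+\psi^2)\,\dd u+h(0)\,[\psi(0)-q\psi(1)].
\end{equation}

Consider first $a>a_*$, and define the numbers $\phi$ and $\chi$ by
\begin{equation}
\label{eq_phichi}
1+(1-r)\phi=\e^{(\theta-a)/2+\eta},\qquad 1+(1-r)\chi=\e^{(\theta-a)/2-\eta}.
\end{equation}
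The sum and the product of these equations, with Eqs.~\ref{eq_eta} and~\ref{eq_Lam}, give
$\phi+\chi=-(\e^\theta-1)/r$ and $\phi\chi=-\e^\theta\Lambda$. In particular,
$L(u)=1+(\phi+\chi)(u-r)$. We choose $\mu_*=\mu_\theta$ and
\begin{equation}
\label{eq_trial}
k=\phi-\chi,\qquad \varrho(u)=L(u)-\e^\theta\Lambda\,(u-r)_+^2,
\end{equation}
where $x_+=\max(x,0)$. On $[0,r]$ we have $\varrho=L>0$. On $[r,1]$ we have
$\varrho=[1+\phi(u-r)][1+\chi(u-r)]$, and both factors are positive by Eq.~\ref{eq_phichi}. Also
$\varrho(1)=\e^{\theta-a}=q\varrho(0)$, so the pair is admissible. The function $\psi$ is continuous,
and equals $\phi/L$ on $[0,r]$ and $\phi/[1+\phi(u-r)]$ on $[r,1]$. Therefore
\[
\int_0^1\psi\,\dd u=\frac{\phi\,r\theta}{\e^\theta-1}+\frac{\theta-a}{2}+\eta,
\qquad
\phi=-\frac{\e^\theta-1}{2r}+\frac{\e^{(\theta-a)/2}\sinh\eta}{1-r},
\]
and Eq.~\ref{eq_P1} coincides with Eq.~\ref{eq_z}. Next, $\psi'+\psi^2$ equals
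$-\phi\chi/L^2=\Lambda\e^\theta/L^2$ on $(0,r)$ and vanishes on $(r,1)$, while
\[
\psi(0)-q\psi(1)=\phi\e^{-\theta}-\phi\e^{-\theta}[1+(1-r)\chi]=(1-r)\Lambda .
\]
By Eqs.~\ref{eq_ibp} and~\ref{eq_mutheta}, this proves Eq.~\ref{eq_P2}. Finally,
\[
\Lambda\int\varrho\,\dd\mu=\Lambda L(m)-\e^\theta\Lambda^2\int(u-r)_+^2\,\dd\mu ,
\]
and the last integral vanishes for $\mu_\theta$. This proves Eq.~\ref{eq_P3}.

For $a=a_*$ we take $\varrho=w$, $k=(1-q)(1+2z/a)$ and $\mu_*=\mu_{a_*}$, whose density is $q/w^2$.
Then
\begin{equation}
\label{eq_psicrit}
\psi=\frac{(1-q)z}{aw},\qquad
\psi'+\psi^2=\Bigl(\frac{1-q}{a}\Bigr)^2\frac{z(z+a)}{w^2},\qquad \psi(0)=q\psi(1).
\end{equation}
Eqs.~\ref{eq_P1} and~\ref{eq_P2} follow with $\Lambda$ from Eq.~\ref{eq_crit}, and Eq.~\ref{eq_P3} is
an equality because $w$ is linear. For $a<a_*$ we take the objects constructed for $(-z,-a,1-m)$,
reflect $u\to1-u$ and change the signs of $k$ and $\psi$. This yields the three properties for
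$(z,a,m)$ with the same $\Lambda$.

The lower bound now follows. By Eq.~\ref{eq_P1}, the relation $k=2\varrho\psi-\varrho'$, and
Eq.~\ref{eq_P2} with $h=\varrho$,
\[
A=\int_0^1(k\psi-\varrho\psi^2)\,\dd u=\int_0^1(\varrho\psi^2-\varrho'\psi)\,\dd u
=\Lambda\int\varrho\,\dd\mu_* .
\]
Eq.~\ref{eq_P3} gives $A\ge\Lambda\int\varrho\,\dd\mu$ for every network with the prescribed $m$.
Eq.~\ref{eq_master} then becomes the announced finite-time inequality, and for $t\to\infty$ it gives
$\lambda(z)\ge\Lambda/R$.

To show that this value is the infimum, we take rings with the prescribed $R$ and $m$ whose measures
$\mu^{(N)}$ converge weakly to $\mu_*$ (see Sec.~\ref{sec3}). On each ring, write the left Perron vector
as $\pi_ig_i$ with $g_0=1$, put $g_N=q\e^{-z}$, and interpolate $g$ linearly, with the slope $s_i$ on
$(u_i,u_{i+1})$. Eq.~\ref{eq_form}, applied to the indicators of single nodes, gives
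\[
s_0-\e^zs_{N-1}=R\lambda\pi_0g_0,\qquad s_i-s_{i-1}=R\lambda\pi_ig_i\quad(0<i<N).
\]
The sequence $\e^zs_{N-1},s_0,\dots,s_{N-1}$ is thus monotonic. All slopes have the same sign and
differ at most by the factor $\e^{|z|}$. Hence $g$ lies between $1$ and $q\e^{-z}$, and
$|g'|\le\e^{|z|}|1-q\e^{-z}|$ on every ring. Now let $f(u)=\exp\int_0^u\psi$, so that $f(1)=\e^zf(0)$.
Eq.~\ref{eq_form} for the vector $f(u_i)$, and Eq.~\ref{eq_P2} for $h=fg$, give
\begin{equation}
\label{eq_green}
R\lambda\int fg\,\dd\mu^{(N)}=-\int_0^1f'g'\,\dd u=\Lambda\int fg\,\dd\mu_* .
\end{equation}
The functions $fg$ are uniformly Lipschitz, bounded, and bounded away from zero. Weak convergence is
uniform on such a family, so the ratio of the two outer integrals tends to $1$. Thus
$R\lambda\to\Lambda$, which proves Eq.~\ref{eq_main}.

It remains to compare $\lambda_*$ with the parabola. Eq.~\ref{eq_P2} with $h=w$, the Cauchy-Schwarz
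inequality and $\int_0^1\dd u/w=a/(1-q)$ give
\[
\Lambda\,w(m)=(1-q)z+\int_0^1w\psi^2\,\dd u\ge(1-q)\,z\Bigl(1+\frac za\Bigr),
\]
that is $\lambda_*\ge Jz(1+z/a)$. Equality requires $\psi$ to be the function in
Eq.~\ref{eq_psicrit}. For $a\ne a_*$, however, $\psi'+\psi^2$ vanishes on an interval, which agrees
with Eq.~\ref{eq_psicrit} only if $z(z+a)=0$. The proof is complete.

The result carries over to the distribution itself. For long times $p(j)\sim\e^{-tI(j)}$, where
$I(j)=\sup_z[zj-\lambda(z)]$~\cite{Touchette2009}. Since two suprema commute, the supremum of $I(j)$
over all networks with given $J_\pm$ equals $\sup_z[zj-\lambda_*(z)]$. This is the optimal limit on
how strongly a fluctuation of any size can be suppressed.

\section{Factors that affect the width of the distribution}
\label{sec6}

We now turn to the standard deviation, for which the optimization can also be carried out at a fixed
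number of nodes. Throughout this section $a>0$. The flux-force relation enters through its
logarithmic slope
\begin{equation}
\label{eq_kappa}
\kappa=\frac{\dd\ln J}{\dd a}=\frac{1}{(\e^a-1)\,w(m)},\qquad 1-\e^{-a}<\kappa^{-1}<\e^a-1 .
\end{equation}
Since $w(M(a))=a/(\e^a-1)$, the difference $1-a\kappa$ has the sign of $a-a_*$.

Let us change the variable to $\xi=-\ln w(u)\in[0,a]$ and define
\begin{equation}
\label{eq_Psi}
\Psi(\xi)=\kappa\e^{-\xi}\bigl[1+(\e^a-1)\,\mu([0,u])\bigr],\qquad Q=2\int_0^a\Psi^2\,\dd\xi .
\end{equation}
Direct integration gives $\int_0^a\Psi\,\dd\xi=\int w\,\dd\mu/w(m)$. The probability measures with the
mean $m$ therefore correspond to the functions $\Psi$ for which $\e^\xi\Psi$ is nondecreasing and
\begin{equation}
\label{eq_box}
\int_0^a\Psi\,\dd\xi=1,\qquad \kappa\e^{-\xi}\le\Psi(\xi)\le\kappa\e^{a-\xi}.
\end{equation}
By dominated convergence, $Q$ is continuous under weak convergence of $\mu$. For a network, $\Psi$ is
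a sawtooth of decaying exponential arcs, the last of which ends at the height $\kappa$. On the circle
of circumference $a$ it obeys $\Psi'+\Psi=\sum_lp_l\delta_{\xi_l}$.

We claim that \emph{every network satisfies}
\begin{equation}
\label{eq_var}
\Delta^2\ge\frac{QJ}{t}-\frac{\tanh^2(a/4)}{4t^2}
\end{equation}
\emph{at all times. In particular $F\ge Q$, and for a ring $F=Q$.}

For the inequality we use the periodic function
\[
U(\xi)=\sum_lp_l\,\frac{\cosh(|\xi-\xi_l|-a/2)}{\sinh(a/2)} .
\]
It solves $U-U''=2\sum_lp_l\delta_{\xi_l}$ on the circle. Hence $U-U'=2\Psi$, since both sides are
periodic solutions of the same first-order equation. An integration by parts gives
$\sum_lp_lU(\xi_l)=\int\Psi(U-U')\,\dd\xi=Q$. For small $|z|$ we take $\varrho=w\,(1-zU)$ and $k=1-q$.
Then $k+\dd\varrho/\dd u=2(1-q)z\Psi$, so that
\[
A=(1-q)\bigl(z-\tfrac12Qz^2\bigr)+O(z^3),\qquad \int\varrho\,\dd\mu=w(m)(1-Qz).
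\]
Eq.~\ref{eq_master} becomes $\ln\langle\e^{zn_t}\rangle\ge Jtz+\frac12(QJt-V)z^2+O(z^3)$, where $V$ is
the variance of $U(\xi_l)$ under $p_l$. The left side is $Jtz+\frac12t^2\Delta^2z^2+O(z^3)$. The values
of $U$ lie in an interval of length $\tanh(a/4)$, so $V\le\frac14\tanh^2(a/4)$, and
Eq.~\ref{eq_var} follows.

For a ring we assign to the node $i$ the phase $\varphi_i=\int_0^{\xi_i}\Psi\,\dd\xi$, and let $Y_t$ be
$n_t$ plus the phase of the occupied node. Consider a link along which $\Psi$ falls from $\Psi_1$ to
$\Psi_2$. A jump across it changes $Y_t$ by $\pm(\Psi_1-\Psi_2)$. The two one-way stationary fluxes
have the ratio $\Psi_1/\Psi_2$ and the difference $J$, so they equal $J\Psi_{1,2}/(\Psi_1-\Psi_2)$.
The drift of $Y_t$ at the node $i$ is therefore $J[\Psi(\xi_i^+)-\Psi(\xi_i^-)]/p_i=J$, and $Y_t-Jt$
is a martingale. Each link contributes $J(\Psi_1^2-\Psi_2^2)=2J\int_b\Psi^2\dd\xi$ to the growth rate
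of its variance. As $Y_t-n_t$ is bounded, $F=Q$.

By Eq.~\ref{eq_var}, each lower bound on $Q$ found below is also a bound on the width at finite times.

\subsection{Effect of the topology}
\label{subsec61}

For $-a<\beta<a$ let $S=a-|\beta|+|\e^\beta-1|$. The function $S\e^{-\beta}$ has the derivative
$-(a-|\beta|)\e^{-\beta}$ and decreases from $\e^a-1$ to $1-\e^{-a}$. The first of the equations
\begin{equation}
\label{eq_Fstar}
\frac{\e^\beta}{S}=\kappa,\qquad F_*=\frac{2(a-|\beta|)+|\e^{2\beta}-1|}{S^2}
\end{equation}
thus determines $\beta$ uniquely. \emph{The Fano factors of the networks with given $J_\pm$ and $a$
fill exactly the half-line $F>F_*$. Here $F_*\ge2/a$, with equality only at $a=a_*$.}

To see this, let $\Psi_*(\xi)$ be the point of the interval $[\kappa\e^{-\xi},\kappa\e^{a-\xi}]$
closest to the constant $1/S$. It equals $1/S$ except on one exponential arc of length $|\beta|$,
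adjacent to $\xi=0$ if $\beta>0$ and to $\xi=a$ if $\beta<0$. Integration gives $\int\Psi_*=1$ and
$2\int\Psi_*^2=F_*$. By Eq.~\ref{eq_box},
\[
Q-F_*=2\int_0^a\bigl[(\Psi-1/S)^2-(\Psi_*-1/S)^2\bigr]\dd\xi\ge0 .
\]
The inequality is strict for a finite network, whose $\Psi$ is nowhere locally constant. The
Cauchy-Schwarz inequality gives $F_*\ge2/a$, with equality only for $\beta=0$, that is for $a\kappa=1$.

Conversely, $\e^\xi\Psi_*$ is nondecreasing, so by Sec.~\ref{sec3} there are rings with the prescribed
$J_\pm$ and with $Q$ arbitrarily close to $F_*$. Attach to a node $i$ of such a ring a dead end, a
single new node that takes over a part of $\pi_i$. This changes neither $\mu$ and $R$ nor the one-way
fluxes on the ring. Let $p'$ be the stationary probability of the new node and $\gamma$ the one-way
flux on its link. If we give it the phase $\varphi_i-Jp'/\gamma$, the drift of $Y_t$ is again $J$ at
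every node. The martingale argument then yields
\begin{equation}
\label{eq_dead}
F=Q+\frac{2Jp'^2}{\gamma}.
\end{equation}
Since $\gamma$ is proportional to the freely chosen conductance of the new link, all values above
$F_*$ are attained. In particular, the width in Eq.~\ref{eq_source} can be approached at no positive
force other than $a_*$.

\subsection{Effects of the network size and the gate extension}
\label{subsec62}

Suppose that $u_l$ takes at most $N$ different values. This is so for any network of $N$ nodes. It is
also so for a tree of any size whose gate spans $N-1$ links, because $u$ is constant on the side
branches. Put $D=(N-1)(1-\e^{-a/(N-1)})$ and distinguish two regimes:
\[
\begin{array}{lllll}
\text{(I)}&\kappa^{-1}\ge D:\quad&\varepsilon=-1,\quad&K=N-1,\quad&0\le d<a,\\[2pt]
\text{(II)}&\kappa^{-1}<D:&\varepsilon=+1,&K=N-2,&a/(N-1)<d<a.
\end{array}
\]
By Eq.~\ref{eq_kappa}, the second regime occurs only for $N\ge3$. With $\delta=(a-d)/K$ and
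$S_i=K|\e^{i\varepsilon\delta}-1|+|\e^{i\varepsilon d}-1|$ for $i=1,2$, we define $d$ and $F_N$ by
\begin{equation}
\label{eq_FN}
\frac{\e^{\varepsilon d}}{S_1}=\kappa,\qquad F_N=\frac{S_2}{S_1^2}.
\end{equation}
The solution $d$ exists and is unique. Indeed, $S_1\e^{-\varepsilon d}$ has the derivative
$(K+1)\e^{-\varepsilon d}(1-\e^{\varepsilon\delta})$, and runs monotonically from $D$ to $\e^a-1$ in
regime I and from $D$ to $1-\e^{-a}$ in regime II.

\emph{Every such network satisfies $F\ge Q\ge F_N$, and $F_N$ is the infimum of $F$ over the networks
of $N$ nodes with given $J_\pm$ and $a$. It is strictly larger than the bound in Eq.~\ref{eq_coth},
unless $\kappa^{-1}=N(\e^{a/N}-1)$.}

For the proof, let $C(y)$ be the number of arcs of $\Psi$ that pass through the height $y$. Since
$\dd\xi=-\dd y/y$ on each arc,
\begin{equation}
\label{eq_cross}
\int C\,\frac{\dd y}{y}=a,\qquad \int C\,\dd y=1,\qquad 2\int C\,y\,\dd y=Q .
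\end{equation}
There are at most $N$ arcs and the last one ends at $\kappa$. Thus $C\le N$, and $C\le N-1$ below
$\kappa$. Also $C\ge1$ almost everywhere between $\inf\Psi$ and $\sup\Psi$, because $\Psi$ is periodic
and jumps only upwards. We compare $\Psi$ with a sawtooth $\Psi_N$, whose crossing number is $C_N$.

In regime I, $\Psi_N$ consists of $N-1$ arcs from $T=1/S_1$ down to $B=T\e^{-\delta}$, followed by one
arc from $T$ to $\kappa$. On $(B,T)$ the number $C_N$ has the largest allowed value. Outside this
interval it vanishes, except that $C_N=1$ for $\kappa<y<B$. There $C\ge1$, because $\sup\Psi\ge B$.
Otherwise $\Psi$ would be smaller than $\Psi_N$ on the first $N-1$ arcs and, by Eq.~\ref{eq_box}, not
larger on the last, although both functions have the integral $1$.

In regime II, $\Psi_N$ consists of one arc from $\kappa$ to $B=1/S_1$, followed by $N-2$ arcs from
$T=B\e^{\delta}<\kappa$ to $B$. On $(B,T)$ the number $C_N=N-1$ is again the largest allowed. Outside
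it vanishes, except that $C_N=1$ for $T<y<\kappa$. There $C\ge1$, because $\inf\Psi\le T$. Otherwise
$\Psi$ would be larger than $\Psi_N$ on the last $N-2$ arcs and not smaller on the first.

In both regimes, therefore, $C\le C_N$ inside $(B,T)$ and $C\ge C_N$ outside. The function $C_N$
satisfies Eq.~\ref{eq_cross} with $F_N$ in place of $Q$, and hence
\begin{equation}
\label{eq_sign}
Q-F_N=2\int(C-C_N)\,\frac{(y-B)(y-T)}{y}\,\dd y\ge0 .
\end{equation}
In regime I with $d>0$, the sawtooth $\Psi_N$ belongs to a ring of $N$ nodes, which attains the bound.
In the remaining cases it belongs to a measure with $N-1\ge2$ atoms, one at $u=1$ and none at $u=0$. We
then shift the atom at $1$ slightly inwards, add a small atom at $0$, and restore the mean by a small
transfer of weight between the other atoms. This gives rings of $N$ nodes with $F\to F_N$.

Finally, if the arcs of $\Psi_N$ have the lengths $\delta_i$ and the areas $\alpha_i$, then
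\[
F_N=\sum_i\alpha_i^2\coth\frac{\delta_i}{2}\ge\Bigl[\sum_i\tanh\frac{\delta_i}{2}\Bigr]^{-1}
\ge\frac1N\coth\frac a{2N},
\]
by the Cauchy-Schwarz inequality and the concavity of $\tanh$. Equality requires $N$ identical arcs,
that is regime I with $d=a/N$. This is the exception stated above.

\subsection{Effect of a strong force}
\label{subsec63}

\emph{At every positive force and on every network,}
\begin{equation}
\label{eq_floor}
F>\frac{1+2\vartheta}{(1+\vartheta)^2},\qquad\text{\emph{where}}\quad
\frac{\e^{\vartheta}}{1+\vartheta}=1+\frac{J_+}{J_-},\quad\vartheta>0,
\end{equation}
\emph{and no larger function of $J_\pm$ has this property.}

Indeed, for $a\ge a_*$ we have $\beta\le0$. With $\theta=a+\beta>0$ and $x=\e^\beta\le1$,
Eq.~\ref{eq_Fstar} takes the form
\[
(1+\theta)\e^{-\theta}=1-(1-q)^2m,\qquad F_*=\frac{1+2\theta-x^2}{(1+\theta-x)^2}.
\]
The first equation shows that $\theta<\vartheta$. At fixed $\theta$, the derivative of $F_*$ with
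respect to $x$ has the sign of $1+2\theta-x(1+\theta)>0$. Thus $F_*>(1+2\theta)/(1+\theta)^2$, and the
latter function decreases with $\theta$. For $0<a<a_*$ we use $F_*\ge2/a>2/a_*$, which is the value of
$F_*$ at $a_*$. As $a\to\infty$ we have $\theta\to\vartheta$ and $x\to0$, so the floor is sharp.

For a large ratio $J_+/J_-$ the floor behaves as $2/\ln(J_+/J_-)$. Regular turnover therefore requires
an exponentially large asymmetry of the limiting fluxes, however much free energy is spent. For
instance, $F\le0.1$ requires $J_+/J_->5\times10^6$. For $a\to\infty$ the Fano factor is the relative
variance of the cycle time~\cite{MB2014}. A related logarithm, of the number of nodes, appears in
Chiclana's lower bound on the variance of hitting times on graphs~\cite{Chiclana2026}.

As an example we take the ratio $J_+/J_-=3/2$ and the gate of five links on a tree considered in
Ref.~\cite{CK2017}. Eq.~\ref{eq_astar} gives $a_*\approx0.61$. At $a=6$, Eqs.~\ref{eq_tur}
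and~\ref{eq_coth} give the lower bounds $0.33$ and $0.36$, whereas Eqs.~\ref{eq_Fstar} and~\ref{eq_FN}
give $F_*\approx0.56$ and $F_6\approx0.57$. The floor in Eq.~\ref{eq_floor} is about $0.55$.

\section{Concluding remarks}
\label{sec7}

The two parameters of the flux-force relation do not determine the distribution of the flux, but they
constrain it more tightly than the dissipation alone. We have found the optimal lower bound on the
whole generating function, the exact range of the Fano factor, and its optimal bound at a given number
of nodes. All of them can be evaluated from measurements of the average flux. A measured Fano factor
below $F_N$ implies more than $N$ states. A value below $F_*$ excludes every reversible network with a
single gate of the form in Eq.~\ref{eq_gate}, even if the uncertainty relation is respected.

Some questions remain open. At a fixed number of nodes we have optimized only the variance, so in the
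tails the hyperbolic cosine bound of Ref.~\cite{PBS2016b} complements Eq.~\ref{eq_main}. Likewise,
Eq.~\ref{eq_coth} can still be the better bound for a network with many parallel branches whose cycles
are all known to be short. The finite-time corrections are not claimed to be optimal. We have worked in
continuous time and make no comparison with the simulated histograms of Ref.~\cite{CK2017}, which use a
discrete clock. The natural next case is free-energy transduction through two gates with different
forces, where the stationary state is no longer described by a single harmonic coordinate.

\end{document}
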